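\documentclass[12pt]{article}
\usepackage[text={14cm, 20cm}]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}

\begin{document}

\title{Game dynamics and Nash equilibria:\\ a short proof of almost sure elimination}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Viossat's theorem that the replicator and best-reply dynamics may eliminate the whole support of a unique Nash equilibrium \emph{from almost every initial condition}. One open set of $6\times 6$ games serves for both dynamics.
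\end{abstract}

\section{Introduction}
\label{sec:intro}

Evolutionary game dynamics describe populations that keep shifting towards the strategies that currently do well. In several important classes of games this leads to Nash equilibrium (Sandholm, 2010), while in others the population cycles forever (Hofbauer and Sigmund, 1998). One might hope that the strategies used in equilibrium at least survive. Viossat (2007, 2008a) showed that they may all die out from an open set of initial conditions. Viossat (2012) then showed that this may happen from \emph{almost every} initial condition, in games with a unique Nash equilibrium. His examples are an open set of $6\times 6$ games for the best-reply dynamics (BR), and a $7\times 7$ game with a special block structure for the replicator dynamics (REP).

His proof, the only one we know of, follows solutions as they pass from one Rock-Paper-Scissors game to another. For BR, it tracks the successive best-replies. For REP, it splits the dynamics into two time-changed subsystems and uses the description of their time-averages by Gaunersdorfer and Hofbauer (1995).

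This article gives a proof in which solutions need not be followed. We take a single Rock-Paper-Scissors game and give each strategy a twin, which earns twice the payoff of the original, minus one. Twins are useless at the equilibrium, where payoffs are zero, but they take over if payoffs are high. So we only need a lower bound on payoffs. For BR, it comes from one differential inequality. For REP, it comes from the fact that the simplex has finite volume. Apart from the existence of Nash equilibria, the proof uses no earlier result of game theory. It also yields a little more: for REP, six strategies suffice and the examples form an open set.

Several ingredients are borrowed. The gap between the equilibrium payoff and the payoffs along an attracting cycle already drives Viossat's examples. Adding a twin to Rock-Paper-Scissors is a device of Hofbauer and Sandholm (2011), who lower its payoff by a constant in order to study dominated strategies. Differentiating the maximal payoff along BR is standard (Gaunersdorfer and Hofbauer, 1995; Harris, 1998), as is differentiating logarithms of frequencies along REP (Akin, 1980). Liouville's formula was applied to REP by Eshel and Akin (1983), and deducing convergence of almost all solutions from a divergence inequality is the idea of Rantzer (2001). What we add is the rescaled twins and the use of volume to bound the mean payoff.

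Section \ref{sec:BR} introduces the games and deals with BR, Section \ref{sec:REP} deals with REP, and Section \ref{sec:discussion} comments on the result. Uniqueness of the equilibrium is checked in Appendix \ref{app:A}. Appendix \ref{app:B}, which is not needed for the theorem, describes limit sets and exceptional initial conditions.\\

\noindent\emph{Notation and definitions.} A symmetric two-player game with pure strategies $1,\dots,N$ is given by the matrix $\bU=(u_{kl})$, where $u_{kl}$ is the payoff of $k$ against $l$. The state of the population is a point $\bx$ of the simplex $S_N=\{\bx\in\R_+^N:\sum_k x_k=1\}$, and ``almost every'' refers to Lebesgue measure on $S_N$. The \emph{replicator dynamics} (Taylor and Jonker, 1978) is
\begin{equation}
\tag{REP}\label{eq:REP}
\dot x_k=x_k\left[(\bU\bx)_k-\bx\cdot\bU\bx\right].
\end{equation}
Its flow preserves the interior of the simplex. The \emph{best-reply dynamics} (Gilboa and Matsui, 1991) is
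\begin{equation}
\tag{BR}\label{eq:BR}
\dot\bx\in BR(\bx)-\bx,
\end{equation}
where $BR(\bx)$ is the set of mixed best-replies to $\bx$. Its solutions are the locally absolutely continuous maps $\R_+\to S_N$ that satisfy (\ref{eq:BR}) at almost all times. There is at least one from each initial condition. A solution \emph{eliminates} strategy $k$ if $x_k(t)\to0$ as $t\to+\infty$.

\begin{thm}
\label{thm:main}
There is a nonempty open set of symmetric $6\times6$ games with the following properties. Each of them has a unique Nash equilibrium, asymmetric profiles included. For almost every initial condition, the solution of $(\ref{eq:REP})$ and all solutions of $(\ref{eq:BR})$ eliminate every strategy in the support of this equilibrium.
\end{thm}

The theorem is the conjunction of Propositions \ref{prop:Nash}, \ref{prop:BR} and \ref{prop:REP}.

\section{Best-reply dynamics}
\label{sec:BR}

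\subsection{Rock-Paper-Scissors with twins}

Let
\begin{equation}
\label{eq:A}
\bA=(a_{ij})=\left(\begin{array}{rrr}
30&-70&40\\
40&30&-70\\
-70&40&30
\end{array}\right).
\end{equation}
This is a Rock-Paper-Scissors game whose rows and columns sum to zero. Give each strategy $i\in\{1,2,3\}$ a \emph{twin} $i'=i+3$, and say that $i$ and $i'$ both have \emph{type} $i$. Types are counted modulo $3$. Against an opponent of type $j$, strategy $i$ earns $a_{ij}$ and its twin earns $2a_{ij}-1$. This defines the game
\begin{equation}
\label{eq:game}
\bU^0=\left(\begin{array}{rrr|rrr}
30&-70&40&30&-70&40\\
40&30&-70&40&30&-70\\
-70&40&30&-70&40&30\\
\hline
59&-141&79&59&-141&79\\
79&59&-141&79&59&-141\\
-141&79&59&-141&79&59
\end{array}\right).
\end{equation}

\subsection{An open set of $6\times6$ games}

Throughout, $\bU$ is any matrix whose entries differ from those of $\bU^0$ by less than $1/4$. Subtracting a constant from a column changes neither the equilibria nor the dynamics. We therefore subtract from each column the mean of its first three entries, which is less than $1/4$ in absolute value, and still call the result $\bU$. Then, for all $\bx\in S_6$ and all types $i$:

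\begin{itemize}
\item[(P1)] $(\bU\bx)_1+(\bU\bx)_2+(\bU\bx)_3=0$.
\item[(P2)] $2(\bU\bx)_i-2<(\bU\bx)_{i'}<2(\bU\bx)_i$.
\item[(P3)] If $k$ has type $i$ and $l$ has type $i$ or $i-1$, then $u_{kl}>29$.
\item[(P4)] If $x_i=x_{i'}=0$, then no strategy of type $i+1$ is a best-reply to $\bx$.
\end{itemize}

Property (P1) is our normalization. For (P2), note that $2u_{il}-u_{i'l}$ equals $1$ in $\bU^0$, and that it has moved by less than $\frac34+\frac14$. The entries in (P3) are at least $30$ in $\bU^0$. For (P4), against types $i+1$ and $i+2$, each strategy of type $i+1$ is strictly worse than the strategy of type $i+2$ in the same half of the matrix, by at least $10$ in $\bU^0$.

Let $m(\bx)=\max_k(\bU\bx)_k$ be the payoff of a best-reply to $\bx$. By (P1), $m(\bx)\ge0$.

\begin{lem}
\label{lm:m}
\emph{(a)} If $m(\bx)=0$, the pure best-replies to $\bx$ are exactly $1$, $2$ and $3$.

\noindent\emph{(b)} If $m(\bx)>0$, the pure best-replies to $\bx$ are of at most two types.

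\noindent\emph{(c)} If $m(\bx)>2$, none of $1$, $2$ and $3$ is a best-reply to $\bx$.
\end{lem}

\begin{proof}
(a) By (P1), strategies $1$, $2$ and $3$ all earn $0$. By (P2), their twins earn less.

(b) By (P1), $(\bU\bx)_i\le0$ for some $i\in\{1,2,3\}$. By (P2), $(\bU\bx)_{i'}<0$. So no best-reply has type $i$.

(c) If $(\bU\bx)_i=m(\bx)>2$, then (P2) gives $(\bU\bx)_{i'}>2m(\bx)-2>m(\bx)$, which is absurd.
\end{proof}

\begin{prop}
\label{prop:Nash}
The game $\bU$ has a unique Nash equilibrium. It is symmetric, with support $\{1,2,3\}\times\{1,2,3\}$.
\end{prop}

\begin{proof}
See Appendix \ref{app:A}.
\end{proof}

\begin{prop}
\label{prop:BR}
Almost every initial condition satisfies $m(\bx(0))>0$. From such an initial condition, every solution of $(\ref{eq:BR})$ eliminates strategies $1$, $2$ and $3$.
\end{prop}

\begin{proof}
By Lemma \ref{lm:m}(a), $m(\bx)=0$ implies $(\bU\bx)_1=0$. Since $u_{11}\ne0$, this equation defines a null subset of the simplex.

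Now fix a solution with $m(\bx(0))>0$. The function $v(t)=m(\bx(t))$ is locally absolutely continuous. At almost every $t>0$, both $v$ and $\bx$ are differentiable, and $\dot\bx=\bb-\bx$ with $\bb\in BR(\bx)$. Consider such a time $t$, and assume that $v(t)>0$.

By Lemma \ref{lm:m}(b), we can choose a pure best-reply $k$ to $\bx(t)$, of type $i$ say, such that all pure best-replies have type $i$ or $i-1$. Then $(\bU\bb)_k>29$ by (P3). The function $s\mapsto v(s)-(\bU\bx(s))_k$ is nonnegative and vanishes at $t$, so its derivative at $t$ is zero. Hence
\begin{equation}
\label{eq:v}
\dot v=(\bU\dot\bx)_k=(\bU\bb)_k-v>29-v.
\end{equation}
As long as $v$ stays positive, integration gives
\[
v(t)\ge v(0)e^{-t}+29(1-e^{-t}).
\]
So $v$ never reaches $0$, and this bound holds at all times. In particular, $v(t)>2$ for $t\ge1$. By Lemma \ref{lm:m}(c), $\dot x_i=-x_i$ for $i=1,2,3$ and almost all $t\geq 1$. Thus $x_i(t)\le e^{1-t}$.
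\end{proof}

\section{Replicator dynamics}
\label{sec:REP}

A flow on a set of finite volume cannot expand volume exponentially along a set of solutions of positive measure. For the replicator dynamics, this gives a lower bound on the mean payoff $\bx\cdot\bU\bx$.

\begin{lem}
\label{lm:volume}
In any symmetric $N\times N$ game $\bU$, let
\[
D(\bx)=\sum_k(\bU\bx)_k+\sum_k u_{kk}x_k-(N+1)\,\bx\cdot\bU\bx .
\]
For almost every initial condition, the solution of $(\ref{eq:REP})$ satisfies
\[
\limsup_{t\to+\infty}\frac1t\int_0^tD(\bx(s))\,ds\le0 .
\]
\end{lem}

\begin{proof}
We first check that $D$ is the divergence of (\ref{eq:REP}) on the simplex. Write $\varphi=\bx\cdot\bU\bx$. Since $\sum_kx_k\,\partial_k\varphi=2\varphi$, the divergence of (\ref{eq:REP}) in $\R^N$ is
\[
\sum_k\left[(\bU\bx)_k-\varphi+x_k(u_{kk}-\partial_k\varphi)\right]=D-\varphi .
\]
Use the linear coordinates $x_1,\dots,x_{N-1}$ and $\sigma=\sum_kx_k$. As $\dot\sigma=(1-\sigma)\varphi$, the last coordinate contributes $-\varphi$ to this divergence when $\sigma=1$. The other coordinates, which parametrize the simplex, thus contribute $D$.

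The time-$n$ map of the flow is a diffeomorphism of the interior of $S_N$ onto itself. By Liouville's formula, its Jacobian determinant at $\bx(0)$ is
\[
J_n=\exp\int_0^nD(\bx(s))\,ds .
\]
By change of variables, the integral of $J_n$ over $S_N$ is the volume of $S_N$, for every $n$. So $\sum_{n\ge1}J_n/n^2$ is integrable, hence finite almost everywhere. Therefore, for almost every initial condition, $\int_0^nD(\bx(s))\,ds\le2\ln n$ for all large integers $n$. Since $D$ is bounded, the result follows.
\end{proof}

We return to the games of Section \ref{sec:BR}. Let
\[
\Gamma_{456}=\{\bx\in S_6: x_4+x_5+x_6=1\mbox{ and }x_4x_5x_6=0\}.
\]

\begin{prop}
\label{prop:REP}
For almost every initial condition, the solution of $(\ref{eq:REP})$ eliminates strategies $1$, $2$ and $3$, and converges to $\Gamma_{456}$.
\end{prop}

\begin{proof}
By (P1) and (P2), $\sum_k(\bU\bx)_k>-6$. By (P3), $\sum_ku_{kk}x_k>29$. Hence $D(\bx)>23-7\,\bx\cdot\bU\bx$. Since $23/7>3$, Lemma \ref{lm:volume} shows that, for almost every interior initial condition,
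\begin{equation}
\label{eq:mean}
\int_0^t\bx(s)\cdot\bU\bx(s)\,ds\ge3t\quad\mbox{for all large }t.
\end{equation}
On the other hand, for $i=1,2,3$, (P2) gives
\[
\frac{d}{dt}\ln\frac{x_i^2}{x_{i'}}=2(\bU\bx)_i-(\bU\bx)_{i'}-\bx\cdot\bU\bx<2-\bx\cdot\bU\bx .
\]
Integrating and using (\ref{eq:mean}), we get $x_i^2\le x_i^2/x_{i'}=O(e^{-t})$. So strategies $1$, $2$ and $3$ are eliminated.

Finally, (P1) and (P2) give $\frac{d}{dt}\ln(x_4x_5x_6)<-3\,\bx\cdot\bU\bx$. By (\ref{eq:mean}) again, $x_4x_5x_6\to0$.
\end{proof}

\section{Discussion}
\label{sec:discussion}

\emph{Perturbation of payoffs.} Viossat's argument for REP needs exact equalities between payoffs. He conjectured that its conclusion survives perturbations of his $7\times7$ game, and that it also holds in his $6\times6$ game. We do not settle these conjectures about his particular matrices. Theorem \ref{thm:main} does show that the phenomenon is robust for REP, and that it occurs with six strategies.

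\emph{Exceptional initial conditions.} The volume argument does not say which null set must be discarded. For the game $\bU^0$, Appendix \ref{app:B} shows that the exceptional interior solutions of REP are exactly those converging to the equilibrium. They form a set of codimension two, as do the initial conditions excluded in Viossat's $7\times7$ game.

\emph{Correlated equilibrium.} Viossat (2012) asked whether all strategies used in \emph{correlated} equilibrium can be eliminated from almost every initial condition. By Theorem \ref{thm:main} and the next proposition, they can, under both dynamics and for an open set of games.

\begin{prop}
\label{prop:cor}
In every symmetric game close enough to $\bU^0$, the Nash equilibrium is the only correlated equilibrium.
\end{prop}

\begin{proof}
See Appendix \ref{app:A}.
\end{proof}

\appendix

\section{Equilibrium uniqueness}
\label{app:A}

\noindent\textbf{Proof of Proposition \ref{prop:Nash}.}
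Nash equilibria exist. Let $(\bx,\by)$ be one. Say that $\bx$ \emph{misses} type $i$ if $x_i=x_{i'}=0$. By (P4), if one player misses type $i$, then the other misses type $i+1$, so the first also misses type $i+2$. Repeating this, the first player misses all types, which is absurd. So $\bx$ and $\by$ both use all three types.

Each of them thus has best-replies of all three types. By Lemma \ref{lm:m}(b), $m(\bx)=m(\by)=0$. By Lemma \ref{lm:m}(a), $\bx$ and $\by$ have support $\{1,2,3\}$ and belong to
\[
E=\{\bz\in S_6: z_4=z_5=z_6=0\mbox{ and }(\bU\bz)_1=(\bU\bz)_2=(\bU\bz)_3=0\}.
\]
If $E$ contained two points, the line through them would meet the boundary of the triangle $\{\bz\in S_6:z_4=z_5=z_6=0\}$ at a point of $E$. This point would miss a type, yet by (P2) it would have $1$, $2$ and $3$ as best-replies. This contradicts (P4). So $E$ is a single point $\bn$, and $\bx=\by=\bn$. \qed\\

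\noindent\textbf{Proof of Proposition \ref{prop:cor}.}
The set of finite games of a given size that have a unique correlated equilibrium is open (Viossat, 2008b, Proposition 1). It is therefore enough to consider $\bU^0$. We take a positive combination of incentive constraints, as in dual reduction (Myerson, 1997). For types $i$ and $j$, let
\[
g(i,j)=10\,(a_{ij}-a_{i+1,j})+(a_{ij}-a_{i-1,j}).
\]
Then $g(i,i)=0$ and $g(i,i\pm1)=\mp1110$, so $g(i,j)+g(j,i)=0$.

Fix a correlated equilibrium. Suppose that a player is told to play a strategy of type $i$, and let $\bq$ be the conditional distribution of her opponent's type. She does not gain by deviating within the same half of the matrix, so $(\bA\bq)_i\ge(\bA\bq)_{i\pm1}$. Hence $\sum_jq_jg(i,j)\ge0$, with equality only if the coordinates of $\bA\bq$ are all equal.

Since $g$ is antisymmetric, the expectations of these nonnegative quantities for the two players add up to zero. So equality holds after every recommendation of positive probability. This means that $\bA\bq=0$, that is, $\bq=(\frac13,\frac13,\frac13)$. Against this $\bq$, twins earn $-1$ and the other strategies earn $0$, so twins are never recommended. All conditional distributions are thus uniform on $\{1,2,3\}$, and the correlated equilibrium is uniform on $\{1,2,3\}^2$. \qed

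\section{Limit sets in the game (\ref{eq:game})}
\label{app:B}

Here $\bU=\bU^0$, so the equilibrium strategy is $\bn=(\frac13,\frac13,\frac13,0,0,0)$. Let $p_i=x_i+x_{i'}$ be the share of type $i$, and let $\bc=(\frac13,\frac13,\frac13)$. Then
\begin{equation}
\label{eq:types}
(\bU\bx)_i=(\bA\bp)_i,\qquad(\bU\bx)_{i'}=2(\bA\bp)_i-1 .
\end{equation}

We use the following result of Gaunersdorfer and Hofbauer (1995). In the game $\bA$, which cycles outward since $30-(-70)>40-30$, the solution of (\ref{eq:BR}) from any point other than $\bc$ is unique. Its limit set is the Shapley triangle $ST=\{\bp\in S_3:\max_i(\bA\bp)_i=30\}$.

\begin{prop}
If $\bp(0)\ne\bc$, the solution of $(\ref{eq:BR})$ is unique, and its limit set is $\{(0,0,0)\}\times ST$.
\end{prop}

\begin{proof}
By (\ref{eq:types}), $\bp(\cdot)$ solves (\ref{eq:BR}) in the game $\bA$. So it is uniquely determined and has limit set $ST$. Since $\bp(0)\ne\bc$, we have $m(\bx(0))>0$, and Proposition \ref{prop:BR} gives the limit set of $\bx(\cdot)$.

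By (\ref{eq:types}), $v(t)=m(\bx(t))$ depends only on $\bp(t)$. All pure best-replies lie in $\{1,2,3\}$ when $v<1$, and in $\{4,5,6\}$ when $v>1$. By (\ref{eq:v}), $v=1$ at most once. So $\dot\bx+\bx$ is determined by $\dot\bp+\bp$ at almost all times, and $\bx(\cdot)$ is unique.
\end{proof}

\begin{prop}
Every interior solution of $(\ref{eq:REP})$ converges either to $\Gamma_{456}$ or to $\bn$. The second case occurs only on the stable manifold of $\bn$, which has dimension three.
\end{prop}

\begin{proof}
Let $\Phi(t)=\int_0^t\bx\cdot\bU\bx\,ds$ and $z_i(t)=\int_0^t(\bA\bp)_i\,ds$. Then $z_1+z_2+z_3=0$ and
\begin{equation}
\label{eq:explicit}
x_i=x_i(0)\,e^{z_i-\Phi},\qquad x_{i'}=x_{i'}(0)\,e^{2z_i-t-\Phi}.
\end{equation}
Let $\mu=x_4+x_5+x_6$, $h=1-\mu/2\in[\frac12,1]$ and $L=\Phi+\ln h$. Since $h=\sum_i(x_i+x_{i'}/2)$, (\ref{eq:types}) gives $\dot h=\bp\cdot\bA\bp-\mu/2-h\dot\Phi$. Hence
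\begin{equation}
\label{eq:L}
\dot L=\frac{\bp\cdot\bA\bp-\mu/2}{h},\qquad\mbox{where }\ \bp\cdot\bA\bp=45\,\|\bp-\bc\|^2 .
\end{equation}
At each time some $z_i$ is nonpositive, so $\min_ip_i\le e^{-\Phi}\le e^{-L}$ by (\ref{eq:explicit}). On the boundary of $S_3$, $\bp\cdot\bA\bp\ge15/2$. So there is a constant $L_0$ such that $L\ge L_0$ implies $\dot L\ge4$.

\emph{Case 1: $L$ reaches $L_0$.} Then $L$ grows at rate at least $4$ from that time on. Since $\Phi\ge L$, (\ref{eq:mean}) holds, and the proof of Proposition \ref{prop:REP} gives convergence to $\Gamma_{456}$.

\emph{Case 2: $L<L_0$ at all times.} Then $\Phi$ is bounded above. By (\ref{eq:explicit}), $x_{i'}$ is a constant multiple of $x_i^2e^{\Phi-t}$, so $\mu=O(e^{-t})$. By (\ref{eq:L}), $\bp\cdot\bA\bp\le\dot L+\mu$, so $\int_0^\infty\|\bp-\bc\|^2dt<\infty$. As $\bp(\cdot)$ is Lipschitz, $\bp\to\bc$, hence $\bx\to\bn$.

Finally, the linearization of (\ref{eq:REP}) at $\bn$ has the eigenvalue $-1$ three times, once for each twin, and two eigenvalues with real part $15$. The stable manifold theorem gives the last assertion.
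\end{proof}

\end{document}
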